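# Complete contraction hierarchies for the anti-de Sitter superalgebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study arbitrary contractions, not only rescalings of generators, of the anti-de Sitter superalgebras in four to seven dimensions. The algebra $\mathfrak{osp}(1|4)$ has exactly sixteen contractions containing the rotations, ordered like the faces of a triangular bipyramid modulo a reflection. For extended supersymmetry, the contractions covariant under rotations and R-symmetry are finite in number exactly when the R-symmetry is semisimple, and we then list them all without assuming parity. With one discrete symmetry added, the classification covers every anti-de Sitter superalgebra in these dimensions.

## 1. Introduction

Bacry and Lévy-Leblond derived the possible kinematical algebras from isotropy, parity and time reversal, and found them all to be limits of the de Sitter algebras [1]. Supersymmetric versions were studied in [2,3]. Campoamor-Stursberg and Rausch de Traubenberg arranged rescalings of $\mathfrak{osp}(1|4)$ into a hierarchy of Poincaré, Newton, Galilei, Carroll and static superalgebras [4], which Huang and Li refined [5]. Figueroa-O'Farrill and Grassie then classified all four-dimensional $N=1$ kinematical superalgebras, a list much longer than that of the known contractions [6]. Particular limits of extended superalgebras appear, for example, in [7,8]. To our knowledge, it has not been decided which algebras arise when the contraction maps are arbitrary, and no complete hierarchy is known for extended supersymmetry in four or more dimensions.

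The purpose of this work is to settle these questions. We call a contraction *covariant* if its maps fix the rotation generators and commute with the rotation and R-symmetry groups. The R-symmetry generators themselves may be contracted, for instance to central charges.

**Theorem.** *Let $\mathfrak g$ be one of the superalgebras of Table 1, with R-symmetry algebra $\mathfrak r$.*

*(a) Up to isomorphism, $\mathfrak{osp}(1|4)$ has exactly 16 contractions containing $\mathfrak{so}(3)$, itself included. They and all contractions among them are given in Table 2. Every other $\mathfrak g$ has a continuum of non-isomorphic contractions containing its rotations.*

*(b) If $\mathfrak r\ne0$ is semisimple, every covariant contraction is equivalent to a generalized Inönü–Wigner contraction. The numbers of equivalence classes are:*

| $\mathfrak{osp}(N\vert4)$, $N=3$ or $N\ge5$ | $\mathfrak{osp}(4\vert4)$ | $\mathfrak{psu}(2,2\vert4)$ | $F(4)$ | $\mathfrak{osp}(8^*\vert2N)$ |
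|---|---|---|---|---|
| 46 | 136 | 154 | 142 | 46 |

*(c) If $\mathfrak r$ has a centre, there is a continuum of non-isomorphic covariant contractions. One covariant contraction is isomorphic to no generalized Inönü–Wigner contraction of $\mathfrak g$.*

*(d) If the discrete symmetry of Section 3 is also imposed, every $\mathfrak g$ has exactly $1+15\cdot3^m$ classes, where $m$ is the number of simple or one-dimensional summands of $\mathfrak r$.*

The contraction order is also determined in (b) and (d), except for $F(4)$ without parity.

Let us fix the terminology. All algebras are real. For a superalgebra with bracket $\mu$ and an even invertible map $u$, put
$$\mu_u(x,y)=u^{-1}\mu(ux,uy).$$
A *contraction* is any limit of a sequence $\mu_{u_n}$. It is a *generalized Inönü–Wigner (IW) contraction* if it is the limit for $\varepsilon\to0$ of maps $\mathrm{diag}(\varepsilon^{n_j})$, $n_j\in\mathbb Z$, in some basis of even and odd vectors. Already for Lie algebras, not every contraction is of this kind [9].

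## 2. Supersymmetric extensions of the anti-de Sitter algebras

Let $d$ be the dimension of space. The algebra $\mathfrak{so}(2,d)$ is spanned by the rotations $\mathfrak l=\mathfrak{so}(d)$, two vectors $K_i,P_i$ and a scalar $H$, with
$$[H,K_i]=P_i,\quad [H,P_i]=-K_i,\quad [K_i,P_j]=-\delta_{ij}H,\quad [K_i,K_j]=[P_i,P_j]=-L_{ij}.$$
We write $M=\langle K,P\rangle$ for the two-dimensional multiplicity space of these vectors.

Table 1 is Nahm's list [10], for $d\ge3$, of the simple superalgebras with even part $\mathfrak g_0=\mathfrak{so}(2,d)\oplus\mathfrak r$, compact $\mathfrak r$, and spinorial odd part $\mathfrak g_1$.

**Table 1.** The last column gives $\mathfrak g_1$ as a complex $\mathfrak l\oplus\mathfrak r$-module, with complex structure $2\,\mathrm{ad}H$.

| $d$ | $\mathfrak g$ | $\mathfrak r$ | $\mathfrak g_1$ |
|---|---|---|---|
| 3 | $\mathfrak{osp}(N\vert4)$ | $\mathfrak{so}(N)$ | $\mathbf 2\otimes\mathbf N$ |
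| 4 | $\mathfrak{su}(2,2\vert N)$, $N\ne4$ | $\mathfrak u(N)$ | $(\mathbf 2_+\otimes\bar{\mathbf N})\oplus(\mathbf 2_-\otimes\mathbf N)$ |
| 4 | $\mathfrak{psu}(2,2\vert4)$ | $\mathfrak{su}(4)$ | $(\mathbf 2_+\otimes\bar{\mathbf 4})\oplus(\mathbf 2_-\otimes\mathbf 4)$ |
| 5 | $F(4)$ | $\mathfrak{su}(2)$ | $\mathbf 4\otimes\mathbf 2$ |
| 6 | $\mathfrak{osp}(8^*\vert2N)$ | $\mathfrak{sp}(N)$ | $\mathbf 4\otimes\mathbf{2N}$ |

By simplicity, $\mathfrak g_0$ acts faithfully on $\mathfrak g_1$ and $\{\mathfrak g_1,\mathfrak g_1\}=\mathfrak g_0$. On $\mathfrak g_1$, the operator $\mathrm{ad}H$ anticommutes with $\mathrm{ad}K_i$, and $(2\,\mathrm{ad}(xK_i+yP_i))^2=x^2+y^2$.

### 2.1 Covariant contractions

Let $G^\circ$ be the compact group generated by $\exp\mathrm{ad}(\mathfrak l\oplus\mathfrak r)$. Let $G$ be $G^\circ$ or its finite extension $\hat G$ of Section 3. Denote by $U$ the group of even invertible maps that commute with $G$ and are the identity on $\mathfrak l$. A contraction is *$G$-covariant* if all $u_n\in U$. Two of them are *equivalent* if an element of $U$ is an isomorphism between them. "Covariant" alone refers to $G^\circ$.

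Covariance is automatic when the compact symmetry survives.

**Lemma 1.** *Let $\mathfrak r$ be semisimple or zero, and put $\mathfrak s=\mathfrak l\oplus\mathfrak r$. A contraction $\mathfrak g'$ of $\mathfrak g$ that admits an embedding $\iota:\mathfrak s\to\mathfrak g'_0$ is isomorphic to a covariant one.*

*Proof.* We use the following stability theorem [11]: if $H^2(\mathfrak s,\mathfrak g_0')=0$, every Lie bracket close to that of $\mathfrak g'_0$ admits a homomorphism from $\mathfrak s$ close to $\iota$. By Whitehead's lemma, there are thus homomorphisms $\iota_n\to\iota$ for the brackets $\mu_{u_n}$.

Let $\pi_n\to\pi$ be the resulting adjoint representations of the compact simply connected group of $\mathfrak s$. Choose even maps $B_n\to1$ with $B_n\iota=\iota_n$, and set
$$A_n=\int\pi_n(g)B_n\pi(g)^{-1}\,dg .$$
Then $A_n\to1$, $A_n\pi=\pi_nA_n$ and $A_n\iota=\iota_n$. Replace $u_n$ by $u_nA_n$, which does not change the limit. Now $u_n\iota$ embeds $\mathfrak s$ in $\mathfrak g_0$, and $u_n$ intertwines the two actions of $\mathfrak s$.

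The image of $u_n\iota$ is conjugate into the maximal compact subalgebra $\mathfrak s\oplus\mathbb RH$, hence conjugate to $\mathfrak s$. The outer automorphism group of $\mathfrak s$ is finite. After composing with inner automorphisms and passing to a subsequence, $u_n\iota$ is therefore independent of $n$ and has image $\mathfrak s$. Then $u_nu_1^{-1}\in U$. ∎

### 2.2 Reduction to a cone

We shall often discard *bounded factors*. Suppose $u_n=\phi_nv_nb_n$, where $\phi_n\in U$ is an automorphism and $b_n$ stays in a compact subset of $U$. Along a subsequence $b_n$ converges, so $v_n$ gives an equivalent contraction.

Write $\mathfrak r=\mathfrak r_1\oplus\dots\oplus\mathfrak r_m$ with simple or one-dimensional summands. Assume here that:

$(\ast)$ $G$ acts non-trivially on each $\mathfrak r_i$, and $\mathfrak g_1$ is a sum of pairwise non-isomorphic irreducible real $G$-modules $Q_j$.

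Give the blocks $K,P,H,\mathfrak r_i,Q_j$ exponents $k,p,h,\rho_i,q_j$, and give $\mathfrak l$ the exponent $0$. Under rescaling by these powers of $\varepsilon$, a component $A\times B\to C$ of the bracket is multiplied by $\varepsilon^\ell$, where $\ell=n_A+n_B-n_C$. Let $\mathcal C$ be the cone on which $\ell\ge0$ for all non-zero components.

For a face $F$ of $\mathcal C$, let $\mathfrak g_F$ keep the components whose $\ell$ vanishes on $F$ and drop the others. It is the generalized IW contraction given by any integer point of the relative interior of $F$.

**Lemma 2.** *Under $(\ast)$, every $G$-covariant contraction is equivalent to some $\mathfrak g_F$.*

*Proof.* By Schur's lemma, $u_n$ preserves each of $\mathbb RH$, $\mathfrak r_i$ and $Q_j$. It also preserves the span of the $K_i,P_i$, except that for $d=3$ we may have
$$u_nK_i=xK_i+yP_i+zL_i,$$
with $L_i$ the rotation about the $i$th axis. Since $L_i$ commutes with $K_i$ and $P_i$, the eigenvalues of $\mathrm{ad}(u_nK_i)$ on $\mathfrak g_1$ have imaginary parts $\pm z/2$. This operator is conjugate to $\mu_{u_n}(K_i,\cdot)$, which converges. So $z$ is bounded. The same holds for $P_i$, and the mixing with $\mathfrak l$ is a bounded factor.

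On $M$, write $u_n$ as a rotation times a positive diagonal matrix times an orthogonal matrix. The rotation is removed by an automorphism $\exp(\theta\,\mathrm{ad}H)\in U$. On every other block the commutant of $G$ is $\mathbb R$, $\mathbb C$ or $\mathbb H$, so there $u_n$ is a positive scalar times a bounded factor. We may therefore take $u_n=\exp(-\xi_n)$, with $\xi_n$ a vector of exponents.

The last step is the known reduction of diagonal contractions [12,13]. Each $\ell(\xi_n)$ converges in $(-\infty,+\infty]$. Let $S$ be the set of forms with a finite limit. Split $\xi_n=\zeta_n+\eta_n$ along the common kernel of $S$ and a fixed complement. Then $\eta_n$ converges and is a bounded factor, while $\ell(\zeta_n)\to+\infty$ for $\ell\notin S$. For large $n$, the point $\zeta_n$ lies in $\mathcal C$, and the forms vanishing at it are exactly those of $S$. This determines $F$. ∎

## 3. Supersymmetric kinematical algebras with irreducible odd part

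An irreducible complex module remains irreducible over $\mathbb R$ unless it is of real type. Hence $\mathfrak g_1$ is $G^\circ$-irreducible for $\mathfrak{osp}(N|4)$ with $N\neq2$, and for $\mathfrak{osp}(8^*|2N)$. In these cases put $\hat G=G^\circ$. In the others, adjoin one automorphism to $G^\circ$:

- For $\mathfrak{osp}(2|4)$, a reflection in the R-symmetry group $O(2)$.
- For $F(4)$, the parity $\exp(\pi\,\mathrm{ad}H)$, which acts on $\mathfrak g_1$ as the complex structure.
- For $d=4$, the following CP transformation. Use supermatrices with even blocks $A,B$ and odd blocks $X\in\mathbb C^{4\times N}$ and $iX^\dagger\eta$, where $\eta=\mathrm{diag}(1,1,-1,-1)$. Let $\tau$ exchange the two halves of $\mathbb C^4$, and map $(A,B,X)\mapsto(\tau\bar A\tau,\bar B,\tau\bar X)$. This fixes $H=i\eta/2$ and acts on $K$ and $P$ by the same spatial reflection. It negates the centre of $\mathfrak r$ and exchanges the two chiral summands of $\mathfrak g_1$.

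In every case $\mathfrak g_1=Q$ is $\hat G$-irreducible and $(\ast)$ holds. All components of $\{Q,Q\}$ are non-zero, so $\mathcal C$ is given by
$$|k-p|\le h\le k+p,\qquad k,p,h\le2q,\qquad 0\le\rho_i\le2q. \tag{1}$$
The other components only require $k,p,h,q\ge0$, which follows from (1).

The section $2q=1$ is $\Delta\times[0,1]^m$, where $\Delta$ is the triangular bipyramid with vertices $(k,p,h)$ equal to
$$\mathsf O=(0,0,0),\quad\mathsf P=(0,1,1),\quad\mathsf P'=(1,0,1),\quad\mathsf N=(1,1,0),\quad\mathsf S=(1,1,1).$$
Its equator is $\mathsf{PP'N}$. Let $\sigma$ be the reflection $k\leftrightarrow p$. The automorphism $\exp(\frac\pi2\mathrm{ad}H)$ makes $\mathfrak g_F$ and $\mathfrak g_{\sigma F}$ equivalent.

**Proposition 3.** *The algebra $\mathfrak g_F$ contracts $\hat G$-covariantly onto $\mathfrak g_{F'}$ if and only if $F\subset F'$ or $\sigma F\subset F'$. The two are equivalent if and only if $F'\in\{F,\sigma F\}$.*

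*Proof.* If $F\subset F'$, the exponents defining $\mathfrak g_{F'}$ also contract $\mathfrak g_F$ onto it.

For the converse, group the inequalities (1) according to the components they control:

| Component | Forms |
|---|---|
| $H\times M\to M$ | $h+k-p,\ \ h+p-k$ |
| $M\times M\to\mathbb RH$ | $k+p-h$ |
| $Q\times Q\to M$ | $2q-p,\ \ 2q-k$ |
| $Q\times Q\to\mathbb RH$ | $2q-h$ |
| $\mathfrak r_i\times Q\to Q$ | $\rho_i$ |
| $Q\times Q\to\mathfrak r_i$ | $2q-\rho_i$ |

Vectors are taken modulo $\mathfrak l$. In a row with two forms, the number vanishing on $F$ is the dimension of the image in $M$. A single form vanishes exactly when its component is non-zero. These numbers are thus $U$-invariant ranks, and they cannot increase in a limit.

Using $\sigma$, assume that $F$ and $F'$ both have relative interior points with $k\le p$. At such a point the first form of each pair is at most the second, so it vanishes whenever the second does. The inequalities between ranks then say that every form vanishing on $F'$ vanishes on $F$. Hence $F\subset F'$. Equivalent algebras contract onto each other, which gives the last assertion. ∎

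The bipyramid has $5+9+6+1=21$ non-empty faces. Nine are $\sigma$-invariant, so there are 15 classes. Each interval $[0,1]$ contributes three faces:

- $\rho_i=0$, where $\mathfrak r_i$ remains an R-symmetry;
- $\rho_i=1$, where it becomes a set of central charges in $\{Q,Q\}$;
- $0<\rho_i<1$, where it splits off as an abelian summand.

The apex of the cone gives $\mathfrak g$ itself. The total is $1+15\cdot3^m$, which proves (d), and also (b) for the orthosymplectic algebras.

### 3.1 The $\mathfrak{osp}(1|4)$ algebra

Here $m=0$. By Lemma 1, any contraction containing $\mathfrak{so}(3)$ is isomorphic to one of the sixteen $\mathfrak g_F$.

Their even parts have Levi factor $\mathfrak{so}(3)$, $\mathfrak{so}(1,3)$ or $\mathfrak{so}(2,3)$. By the Levi–Malcev theorem, all embeddings of $\mathfrak{so}(3)$ in one of them are conjugate. The proof of Lemma 1, applied with $\mathfrak g_F$ in place of $\mathfrak g$, then turns any contraction $\mathfrak g_F\to\mathfrak g_{F'}$ into one with $u_n\in U$. So Proposition 3 also describes abstract isomorphisms and arbitrary contractions. This proves the first part of (a).

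**Table 2.** The hierarchy of $\mathfrak{osp}(1|4)$. Rotations always act on $Q$. All contractions follow from the last column by transitivity.

| No. | Face | $(k,p,h;q)$ | Even part | Also acting on $Q$ | In $\{Q,Q\}$ | Contracts to |
|---|---|---|---|---|---|---|
| 1 | apex | $(0,0,0;0)$ | anti-de Sitter | $K,P,H$ | $L,K,P,H$ | 2, 3, 4, 11 |
| 2 | $\mathsf P$ | $(0,2,2;1)$ | Poincaré | $K$ | $P,H$ | 5, 6, 7, 12 |
| 3 | $\mathsf N$ | $(2,2,0;1)$ | Newton | $H$ | $K,P$ | 5, 8, 13 |
| 4 | $\mathsf S$ | $(2,2,2;1)$ | static | – | $K,P,H$ | 7, 8 |
| 5 | $\mathsf{PN}$ | $(1,2,1;1)$ | Galilei | – | $P$ | 9, 14 |
| 6 | $\mathsf{PP'}$ | $(1,1,2;1)$ | Carroll | – | $H$ | 10, 15 |
| 7 | $\mathsf{PS}$ | $(1,2,2;1)$ | static | – | $P,H$ | 9, 10 |
| 8 | $\mathsf{NS}$ | $(2,2,1;1)$ | static | – | $K,P$ | 9 |
| 9 | $\mathsf{PNS}$ | $(3,4,3;2)$ | static | – | $P$ | 16 |
| 10 | $\mathsf{PP'S}$ | $(3,3,4;2)$ | static | – | $H$ | 16 |
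| 11 | $\mathsf O$ | $(0,0,0;1)$ | anti-de Sitter | $K,P,H$ | – | 12, 13 |
| 12 | $\mathsf{OP}$ | $(0,1,1;1)$ | Poincaré | $K$ | – | 14, 15 |
| 13 | $\mathsf{ON}$ | $(1,1,0;1)$ | Newton | $H$ | – | 14 |
| 14 | $\mathsf{OPN}$ | $(1,2,1;2)$ | Galilei | – | – | 16 |
| 15 | $\mathsf{OPP'}$ | $(1,1,2;2)$ | Carroll | – | – | 16 |
| 16 | $\Delta$ | $(1,1,1;1)$ | static | – | – | – |

Rows 1–10 have $\{Q,Q\}\neq0$ and so belong to the classification of [6]. The new information is that no other member of that list is a contraction of $\mathfrak{osp}(1|4)$, whatever maps are used.

The diagram of [4] corresponds to rows 1, 2, 3, 5, 6 and 16, together with a second extension of the Poincaré algebra due to Konopel'chenko. The latter is set aside in [4,5] on grounds of hermiticity. Table 2 shows that it is not a contraction of the real algebra at all.

## 4. The $\mathfrak{psu}(2,2|4)$ algebra without parity

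Now take $G=G^\circ$. The chiral summands $Q_\pm$ are irreducible and non-isomorphic, so Lemma 2 applies. Call their exponents $a$ and $b$.

The vectors exchange $Q_+$ and $Q_-$, and they span $\{Q_+,Q_-\}$. Both $\{Q_+,Q_+\}$ and $\{Q_-,Q_-\}$ have non-zero components along $H$ and $\mathfrak r$, by the surjectivity of the bracket and the CP symmetry. Away from the apex, normalize $a+b=1$ and put $t=|a-b|$. The cone becomes the polytope
$$t\le k,p\le1,\qquad |k-p|\le h\le\min(k+p,\,1-t),\qquad0\le\rho\le1-t. \tag{2}$$

Proposition 3 holds here with the same proof. The pairs of forms are now $h\pm(k-p)$, the pair $a+b-p,\ a+b-k$, and the two pairs $k\pm(a-b),\ p\pm(a-b)$. The last two record the ranks of $M\to\mathrm{Hom}(Q_\pm,Q_\mp)$. In each pair the forms differ by a multiple of $p-k$, and the remaining forms are single. So the classes are the faces modulo $\sigma$, ordered by inclusion.

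It remains to count. The faces invariant under $a\leftrightarrow b$ correspond to those of the slice $t=0$, which is $\Delta\times[0,1]$. They give 45 classes.

The others come in mirror pairs, so assume $a>b$ and $k\le p$. They are the faces on which at least one of $k=t$, $h=1-t$, $\rho=1-t$ holds. For $t=1$ there is a single vertex. For $0<t<1$, the possible equalities among $k,p,h$ are as follows.

| Position of $k,p$ | Possible equalities for $h$ | Number |
|---|---|---|
| $k=p=t$ | none; $h=0$; $h=k+p$; $h=1-t$; $h=k+p=1-t$ | 5 |
| $t=k<p<1$ | none; $h=p-k$; $h=k+p$; $h=1-t$; $h=k+p=1-t$ | 5 |
| $k=t,\ p=1$ | $h=p-k=1-t$ | 1 |
| $t<k\le p<1$ | none; $h=0$; $h=p-k>0$; $h=k+p$; $h=1-t$; $h=k+p=1-t$ | 6 |
| $t<k<p=1$ | none; $h=p-k$; $h=1-t$ | 3 |
| $k=p=1$ | none; $h=0$; $h=1-t$ | 3 |

Of these 23 cases, 15 involve $k=t$ or $h=1-t$, and they allow all three positions of $\rho$. The other 8 require $\rho=1-t$. Including the apex, the total is
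$$1+45+2\,(1+15\cdot3+8)=154 .$$

## 5. The $F(4)$ algebra without parity

Here $\mathbf4\otimes\mathbf2$ is of real type. Thus $\mathfrak g_1=E\otimes W$, with $E$ absolutely irreducible of dimension 8 and $W=\mathbb R^2$, and Lemma 2 does not apply. We have $U=GL(M)\times GL(W)\times\mathbb R^*\times\mathbb R^*$.

The module $E\otimes E$ contains the scalar and the vector once each, in its symmetric part. It contains $\mathfrak l$ and $\mathfrak r$ once each, in its antisymmetric part. So the brackets reduce to tensors on $M$ and $W$.

Identify $M$ with $\mathbb C$ by $K=1$, $P=i$. Identify $W$ with $\mathbb C$ so that $2\,\mathrm{ad}H=i$ and $2\,\mathrm{ad}K_j=\gamma_j\otimes(w\mapsto\bar w)$. Up to non-zero real factors, invariance under $H$ gives
$$\begin{array}{ll}
H\times M\to M:\ iz,& H\times W\to W:\ iw,\\
M\times M\to\mathbb RH:\ \mathrm{Im}(\bar zz'),& W\times W\to\mathbb RH:\ \mathrm{Re}(\bar ww'),\\
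M\times M\to\mathfrak l:\ \mathrm{Re}(\bar zz'),& W\times W\to\mathfrak l,\mathfrak r:\ \mathrm{Im}(\bar ww'),\\
M\times W\to W:\ z\bar w,& W\times W\to M:\ iww'.
\end{array}\tag{3}$$
Invariance fixes the last entry only as $\lambda ww'$ with $\lambda\in\mathbb C^*$. To find $\lambda$, take $x=v\otimes1$ with $\gamma_1v=v$. Then $[K_1,\{x,x\}]=\{x,x\}$, so $\{x,x\}$ has no $K_1$ component. Hence $\mathrm{Re}\,\lambda=0$.

Apply the singular value decomposition on $M$ and $W$, and use $\exp(\theta\,\mathrm{ad}H)$ to remove the rotation on $W$. Up to bounded factors, $u_n$ rescales $H$ by $e^{-h}$ and $\mathfrak r$ by $e^{-\rho}$, and produces the bases
$$w_1=e^{-a},\quad w_2=ie^{-a-\delta},\qquad z_1=e^{-k}e^{i\theta},\quad z_2=ie^{-p}e^{i\theta}. \tag{4}$$
Here $\delta\ge0$, $p\ge k$, and all parameters depend on $n$. Put $s=-\log|\sin\theta|$ and $c=-\log|\cos\theta|$. We pass to subsequences freely.

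If $p-k-s$ is bounded above, the rotation by $\theta$, conjugated by the rescaling of $M$, is bounded. We may then set $\theta=0$. If $\delta-s$ is bounded above, reduce $\theta$ modulo $\pi$ to $|\theta|\le\pi/2$. The automorphism $\exp(-\theta\,\mathrm{ad}H)$ moves the rotation to $W$, with half the angle, where it is again a bounded factor. With $c$ in place of $s$, the same arguments give $\theta=\pi/2$. We call these cases *diagonal*.

### 5.1 Diagonal contractions

The last step of Lemma 2 applies to the blocks $K,P,H,\mathfrak r$, $E\otimes1$ and $E\otimes i$. Let $a,b$ be the two odd exponents, which $\exp(\pi\,\mathrm{ad}H)$ exchanges. Away from the apex, normalize $a+b=1$ and put $t=b-a\ge0$. By (3) the conditions are
$$t\le p,h\le1-t,\qquad|p-h|\le k\le\min(1,\,p+h),\qquad0\le\rho\le1. \tag{5}$$
The three positions of $\rho$ are independent of the rest and give inequivalent algebras, so we ignore $\rho$ for now.

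For $t=0$ we get the 15 classes of $\Delta$, still separated by their ranks. If $t<p,h<1-t$, replacing $t$ by $0$ does not change the limit.

Otherwise $t>0$, and $(p,h)$ has one of nine positions. For $t<\frac12$ it lies at one of the four corners or on one of the four open sides of the square $[t,1-t]^2$. The ninth position is $p=h=t=\frac12$. The position is an invariant, because:

- $p=t$ exactly when some element of $M$ acts on $W$ as a non-zero nilpotent;
- $p=1-t$ exactly when some component of $W\times W\to M$ is a form of rank one;
- $h=t$ exactly when $H$ has rank one on $W$;
- $h=1-t$ exactly when $W\times W\to\mathbb RH$ has rank one.

None of these properties occurs for $t=0$.

In each position, $k$ lies at the lower end, in the interior, or at the upper end of its interval. The three choices are compared through three further invariants:

- $M\times M\to\mathbb RH$ is non-zero exactly when $k=h-p$;
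- $H$ acts non-trivially on $M$ exactly when $k=p-h$ or $k=p+h$;
- $W\times W\to M$ has a component of rank two exactly when $k=1$.

They separate the three choices with one exception. When $h=t<p<1-t$, the two ends give equivalent algebras, by exchanging $K$ and $P$. We obtain $27-1=26$ further classes.

### 5.2 Oblique contractions

In the remaining case, $\delta-s$, $\delta-c$, $p-k-s$ and $p-k-c$ all tend to $+\infty$. Since $\min(s,c)$ is bounded, $\delta-s-c$ and $p-k-s-c$ also tend to $+\infty$.

Insert (4) in (3). The following six entries have size $e^{-\alpha_j}$, up to fixed factors.

| $j$ | Entry | $\alpha_j$ |
|---|---|---|
| 1 | $z_1\times w_1\to w_2$ | $k+s-\delta$ |
| 2 | $w_1\times w_1\to z_2$ | $2a+c-p$ |
| 3 | $H\times w_1\to w_2$ | $h-\delta$ |
| 4 | $H\times z_1\to z_2$ | $h+k-p$ |
| 5 | $w_1\times w_1\to H$ | $2a-h$ |
| 6 | $z_1\times z_2\to H$ | $k+p-h$ |

Convergence requires every $\alpha_j$ to be bounded below. The other entries of the first two tensors have exponents at least $\min(k,p-\delta)$ and $\min(2a-k,2a+\delta-p)$ respectively. These exceed $\alpha_1$ and $\alpha_2$ by amounts tending to infinity. The other entries of tensors 3, 4 and 5 have exponents $\alpha_3+2\delta$, $\alpha_4+2(p-k)$ and $\alpha_5+2\delta$. So all of them vanish in the limit.

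The brackets into $\mathfrak l$ from $M\times M$ and $W\times W$ vanish too, because $k=\alpha_1+\delta-s$ and $2a+\delta=\alpha_3+\alpha_5+2\delta$ tend to infinity. The exponents involving $\mathfrak r$ are $\rho$ and $2a+\delta-\rho$, which again leave three independent options.

The following sums all tend to infinity:
$$\begin{aligned}
\alpha_3+\alpha_5&=\alpha_1+\alpha_2+(p-k-s-c), &\qquad \alpha_3+\alpha_6&=\alpha_1+p-s,\\
\alpha_4+\alpha_5&=\alpha_1+\alpha_2+(\delta-s-c), & \alpha_4+\alpha_6&=2k,\\
\alpha_2+\alpha_6&=\alpha_5+k+c .
\end{aligned}$$
Hence the surviving entries form a subset of $\{1,2,3,4\}$, $\{1,2,5\}$ or $\{1,5,6\}$.

These three sets are realized by rescalings with powers of $\varepsilon$, with $\theta=\pm\pi/4$ and respectively
$$(k,p,h,2a,\delta)=(1,2,1,2,1),\quad(1,2,2,2,1),\quad(1,2,3,3,1).$$
The forms in each set are linearly independent, so small rational perturbations realize every subset. After clearing denominators, all of these are generalized IW contractions.

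Real rescalings of $z_1,z_2,w_1,w_2,H$ normalize the surviving constants to $1$, with one exception. For the set $\{1,2,3,4\}$, the product of the four constants is multiplied by a square. Any equivalence between two such algebras preserves the lines $\mathbb Rz_2$ and $\mathbb Rw_2$, which are the images of $H$. The sign of the product is therefore an invariant, and $\theta=\pm\pi/4$ give both signs.

The same exponents with $\theta=0$ or $\theta=\pi/2$ delete entry 1 or entry 2. Subsets missing one of these are thus diagonal. Six classes remain:
$$\{1,2\},\quad\{1,2,3\},\quad\{1,2,4\},\quad\{1,2,5\},\quad\{1,2,3,4\}^\pm .$$
They are distinguished by which tensors vanish and by the sign. None is diagonal: entries 1 and 2 together would force $p=t=1-t$ in (5), and then entries 3 and 5 would both survive. The total is
$$1+3\,(15+26+6)=142,$$
which completes the proof of (b).

## 6. Supersymmetric Newton and Galilei algebras with internal charges

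Let $0\ne R\in\mathfrak r$. For $\lambda\ge0$, keep the rotations fixed and put
$$H'=H+\lambda R,\quad K'=\varepsilon K,\quad P'=\varepsilon P,\quad Q'=\varepsilon Q,\quad X'=\varepsilon^2X\ \ (X\in\mathfrak r).$$
The limit exists. It is an extended Newton superalgebra with $[K'_i,P'_j]=\lambda\delta_{ij}R'$.

An element of the radical of its even part has the form $xH'+y$, where $y$ raises the $\varepsilon$-degree. Its adjoint eigenvalues are those of $xH'$. For small $\lambda$, the spectral radius is $|x|$ on the even part and $|x|(\frac12+\lambda\varrho)$ on the odd part. Here $\varrho>0$ is the spectral radius of $R$ on $\mathfrak g_1$, and we use that both eigenvalues $\pm i/2$ of $H$ occur in each eigenspace of $R$.

The ratio of the two radii is an isomorphism invariant. Distinct small values of $\lambda$ therefore give non-isomorphic algebras, which completes (a). If $R$ is central in $\mathfrak r$, the contractions are covariant, which gives the first part of (c).

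Now let $R$ span the centre of $\mathfrak r$. Keep $\mathfrak s=\mathfrak l\oplus[\mathfrak r,\mathfrak r]$ fixed and put
$$H'=R+\varepsilon H,\quad Z'=\varepsilon^2H,\quad K'=\varepsilon K,\quad P'=\varepsilon^2P,\quad Q'=\varepsilon Q .$$
Since $\varepsilon^2R=\varepsilon^2H'-\varepsilon Z'$, the limit $\mathfrak g'$ exists. Apart from the action of $\mathfrak s$, its non-zero brackets are
$$[H',K'_i]=P'_i,\qquad[H',Q']=[R,Q]',\qquad\{Q',Q'\}\subset\langle Z',P_i'\rangle .$$
This is a Galilei superalgebra with central charge $Z'$. The centralizer of the Levi factor $\mathfrak s$ in $\mathfrak g'_0$ is $\langle H',Z'\rangle$. In this plane, only the multiples of $Z'$ are ad-semisimple or ad-nilpotent on $\mathfrak g'$.

Suppose that $\mathfrak g'$ were a generalized IW contraction of $\mathfrak g$. It would be the graded algebra of the filtration $\mathcal F^j$ of $\mathfrak g$ by exponents $\ge j$. Homogeneous even elements of non-zero degree are ad-nilpotent, so the compact quotient of $\mathfrak g'_0$ by its radical lies in degree zero. By Levi's theorem, $\mathcal F^0$ contains a copy $\tilde{\mathfrak s}$ of $\mathfrak s$ that maps onto a Levi factor of $\mathfrak g'_0$.

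As in Lemma 1, $\tilde{\mathfrak s}$ is conjugate to $\mathfrak s$. Its centralizer in $\mathfrak g_0$ therefore consists of ad-semisimple elements. By complete reducibility, the centralizer of the Levi factor in $\mathfrak g'_0$ is the associated graded space of this centralizer. It is thus spanned by elements of degree zero, which are ad-semisimple, and elements of non-zero degree, which are ad-nilpotent. All Levi factors are conjugate, so this contradicts the previous paragraph. This proves (c).

## 7. Final remarks

The hierarchy of [4] is part of the face structure of a single bipyramid. That polytope describes all isotropic contractions of $\mathfrak{osp}(1|4)$. Multiplied by a cube, it also describes the covariant contractions of every anti-de Sitter superalgebra in dimensions four to seven, once a suitable discrete symmetry is kept.

The closing section of [4] suggests relaxing the discrete symmetries. For $\mathfrak{osp}(1|4)$ this yields no further contraction. For $\mathfrak{psu}(2,2|4)$ and $F(4)$ it raises the number of classes from 46 to 154 and 142. When the R-symmetry has a centre, it produces continuous families.

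For $\mathfrak r\neq0$ our counts refer to covariant equivalence. Some classes, such as the mirror pairs of Section 4, become isomorphic when the rotation and R-symmetry generators may be relabelled. We have not determined the contraction order among the 142 classes of $F(4)$. Nor have we listed the covariant contractions of $\mathfrak{osp}(2|4)$ and $\mathfrak{su}(2,2|N)$ without the discrete symmetry; by Section 6, generalized IW contractions will not suffice for that.
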